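# Global weak solutions of compressible Navier–Stokes–Fokker–Planck systems with variable viscosity and adiabatic exponent below 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Lu and Süli proved weak sequential stability for a compressible FENE polymer model whose viscosities behave like $(1+\eta)^\omega$, where $\eta$ is the polymer number density. They required $-4/3<\omega<5/3$ and an adiabatic exponent $\gamma$ larger than $3/2$, and they left existence unproved. We prove both stability and global existence for continuous viscosities, $-4/3<\omega<10/3$ and $\gamma>\max\{27/22,\ 27/22-\omega,\ 1+3\omega/10\}$. The main tool is a local density estimate that does not need a square-integrable stress.

## 1. Introduction

### 1.1 The system

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain and $Q=(0,T)\times\Omega$. Let $D=D_1\times\dots\times D_K$ be a product of balls in $\mathbb R^3$ centred at $0$. The Maxwellian is $M=\prod M_i$, where $M_i\propto e^{-U_i(|q_i|^2/2)}$ and $\int_DM=1$. As in [FLS], $U_i$ is smooth, $M_i$ is comparable to a power greater than one of $\operatorname{dist}(q_i,\partial D_i)$, and $U_i'$ is comparable to the reciprocal of this distance.

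Write $\tilde\psi=\psi/M$ and $\eta=\int_D\psi\,dq$. The system is

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1.1}$$

$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(a\rho^\gamma)=\operatorname{div}(\mathbb S+\mathbb T)+\rho f,\tag{1.2}$$

$$\partial_t\psi+\operatorname{div}_x(u\psi)+\sum_i\operatorname{div}_{q_i}((\nabla u)q_i\psi)=\varepsilon\Delta_x\psi+\frac1{4\lambda}\sum_{i,j}A_{ij}\operatorname{div}_{q_i}(M\nabla_{q_j}\tilde\psi),\tag{1.3}$$

$$\partial_t\eta+\operatorname{div}(\eta u)=\varepsilon\Delta\eta,\tag{1.4}$$

with $u=0$ on $\partial\Omega$ and no-flux conditions for $\psi$ and $\eta$. The stresses are

$$\mathbb S=\mu^S(\eta)\,\mathbb Du+\mu^B(\eta)(\operatorname{div}u)I,\qquad \mathbb Du=\tfrac12(\nabla u+\nabla u^{T})-\tfrac13(\operatorname{div}u)I,$$

$$\mathbb T=\tau-(k\eta+\delta\eta^2)I,\qquad \tau=k\sum_i\int_DM\,\nabla_{q_i}\tilde\psi\otimes q_i\,dq .$$

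This $\mathbb T$ is the Kramers stress of [FLS] after an integration by parts in $q$ [FLS, §§3.6, 4.7]. The constants $a,k,\delta,\varepsilon,\lambda$ are positive and $f\in L^\infty(Q)$. The matrix $(A_{ij})$ is symmetric with least eigenvalue $A_0>0$.

The energy and the dissipation density are

$$E=\int_\Omega\Big[\tfrac12\rho|u|^2+\frac{a\rho^\gamma}{\gamma-1}+\delta\eta^2+k\int_DM\mathcal F(\tilde\psi)\,dq\Big]dx,\qquad \mathcal F(z)=z\log z-z+1,$$

$$\mathcal D=\mathbb S:\nabla u+2\varepsilon\delta|\nabla\eta|^2+k\int_DM\Big(\varepsilon\big|\nabla_x\sqrt{\tilde\psi}\big|^2+\frac{A_0}{4\lambda}\big|\nabla_q\sqrt{\tilde\psi}\big|^2\Big)dq .$$

Data $(\rho_0,u_0,\psi_0)$ are *admissible* if $\rho_0,\psi_0\ge0$ and their energy $E_0$ is finite. A *dissipative weak solution* [FLS, Definition 1.1] has the following properties.

1. We have $\rho,\psi\ge0$ and $u\in L^l(0,T;W^{1,l}_0(\Omega))$ for some $l>1$. The functions $\rho,\rho u,\eta,\psi$ are weakly continuous on $[0,T]$ in $L^\gamma$, $L^{2\gamma/(\gamma+1)}$, $L^2$, $L^1(\Omega\times D)$ respectively, and they attain the data.
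2. Equations (1.1)–(1.4) hold weakly. Test functions are compactly supported in $\Omega$ for (1.2) and smooth up to $\partial\Omega$ for the others. For (1.3) they are compactly supported in $q\in D$.
3. For $b\in C^1([0,\infty))$ with $b(z)$ and $zb'(z)$ bounded, in distributions on $Q$,
$$\partial_tb(\rho)+\operatorname{div}(b(\rho)u)=(b(\rho)-\rho b'(\rho))\operatorname{div}u.\tag{1.5}$$
4. For almost every $t$,
$$E(t)+\int_0^t\!\!\int_\Omega\mathcal D\le E_0+\int_0^t\!\!\int_\Omega\rho f\cdot u.\tag{1.6}$$

The other integrability requirements in [FLS] follow from (1.6).

### 1.2 Previous results

Barrett and Süli [BS] proved existence for constant viscosities and $\gamma>3/2$.

Feireisl, Lu and Süli [FLS] considered $C^1$ viscosities with $\mu^S\simeq(1+\eta)^\omega$, $0\le\mu^B\lesssim(1+\eta)^\omega$ and a growth bound on $(\mu^S)'$. They proved weak sequential stability when

$$0\le\omega<\tfrac53,\quad\gamma>\tfrac32,\qquad\text{or}\qquad-\tfrac43<\omega\le0,\quad\gamma>\frac6{4+3\omega}.$$

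They only indicated how existence might be proved, and they left open whether the range of $\omega$ can be enlarged. A related free-boundary problem is treated in [DTT]. I know of no improvement of these ranges for (1.1)–(1.4).

For the fluid without polymers and with constant viscosities, the classical thresholds are $9/5$ [L] and $3/2$ [FNP]. Two recent preprints go further.

- Hong, Peng and Zhu [HPZ] prove existence on the torus for $\gamma>4/3$, through the bound $\rho\in L^{\gamma+\theta}$ for $\theta<1/6$. They state in a remark that this extends to smooth bounded domains.
- Liu and Zhang [LZ] reach $\gamma>9/8$ on $\mathbb R^3$, through a negative Sobolev bound on the momentum.

Both arguments use a stress in $L^2_{t,x}$. Here the energy gives $\tau\in L^{20/13}(Q)$, even for constant viscosities.

### 1.3 New results

Put $\omega_\pm=\max\{\pm\omega,0\}$. We assume only that $\mu^S,\mu^B$ are continuous and that, for some $C>0$,

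$$\mu^S(z)\ge C^{-1}(1+z)^{-\omega_-},\qquad\mu^B(z)\ge0,\qquad\mu^S(z)+\mu^B(z)\le C(1+z)^{\omega_+}.\tag{1.7}$$

**Theorem 1.** *Assume (1.7) and*

$$-\frac43<\omega<\frac{10}3,\qquad\gamma>\gamma_*(\omega):=\max\Big\{\frac{27}{22}+\omega_-,\ 1+\frac{3\omega}{10}\Big\}.$$

*(a) (Stability.) Consider a sequence of dissipative weak solutions such that $(\rho_{0,n},\rho_{0,n}u_{0,n},\psi_{0,n})\to(\rho_0,\rho_0u_0,\psi_0)$ in $L^1$ and $E_{0,n}\to E_0<\infty$. A subsequence converges to a dissipative weak solution with data $(\rho_0,u_0,\psi_0)$. The convergence is strong in $L^1$ for $\rho_n,\psi_n,\eta_n$ and weak for $u_n$.*

*(b) (Existence.) For every $T>0$ and all admissible data there is a dissipative weak solution.*

The hypotheses of [FLS] imply those of part (a), and $\gamma_*(\omega)$ is strictly below their threshold for every $\omega$ in their range.

| | [FLS] | Theorem 1 |
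|---|---|---|
| conclusion | stability | stability and existence |
| viscosities | $C^1$, with a derivative bound | continuous |
| range of $\omega$ | $(-4/3,\,5/3)$ | $(-4/3,\,10/3)$ |
| threshold at $\omega=0$ | $3/2$ | $27/22\approx1.227$ |
| threshold as $\omega\downarrow-4/3$ | $\infty$ | $169/66\approx2.56$ |

The case $\omega=0$ also lowers the threshold of [BS]. At $\omega=10/3$ and $\omega=-4/3$, the bounds of Section 3 for $\mathbb S$ and for $\eta\nabla u$, respectively, degenerate to $L^1$.

The main new estimate involves no constitutive law for the stress. For $1<s<2$ set

$$\Theta(\beta)=\frac{\beta(s-1)}{1+3\beta(s-1)}.$$

**Theorem 2.** *Let $\gamma>1$ and let $O\subset\mathbb R^3$ be bounded and open. Let $\rho\ge0$, $u$, $p\ge a\rho^\gamma$, $\Sigma$ and $F$ satisfy*

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}\Sigma+F\tag{1.8}$$

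*in distributions on $(0,T)\times O$, with*

$$\big\|\rho|u|^2+p+|F|\big\|_{L^1}+\|\Sigma\|_{L^1(0,T;L^s(O))}\le\mathcal E.$$

*If $0<\theta<\Theta(\gamma+\theta)$, $0<c<3/4$ and $J\times O'\Subset(0,T)\times O$, then*

$$\int_J\Big(\int_{O'}p\rho^\theta\,dx\Big)^c\,dt\le C.$$

*The constant depends only on $\mathcal E$, $a$, the exponents and the sets. If also $\|\Sigma\|_{L^s((0,T)\times O)}\le\mathcal E$, one may take $c=1$.*

There are two consequences for the pure fluid. Theorem 1 with $\psi_0=0$ gives existence for the no-slip problem in bounded Lipschitz domains for $\gamma>27/22$. Theorem 2 with $s$ near $2$ gives $\rho\in L^{\gamma+1/4}_{\rm loc}$ for every finite-energy weak solution and every $\gamma>1$. We do not reach the whole-space threshold $9/8$ of [LZ] for the pure fluid, and we do not claim that $\gamma_*$ is optimal.

Testing the space-time mass–momentum tensor with the gradient of a convex function is due to Serre [Se]. A cap on the Hessian, to accommodate viscosity, appears in [HPZ] through barycentric transport. We construct a capped field differently and use it on small cylinders chosen by a stopping time. This localisation gives the larger exponent. Sections 4 and 5 adapt the method of Lions and Feireisl [L, FNP]. Centred moments of the Young measure are used in a similar way in [Y, LZ].

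**Notation.** We write $L^{l_1}L^{l_2}$ for $L^{l_1}(0,T;L^{l_2})$ and $l'$ for the conjugate exponent of $l$. "Bounded in $L^{1+}$" means bounded in $L^l$ for some $l>1$.

## 2. Proof of Theorem 2

Let $\mathcal C_j=(-j,j)\times B_j\subset\mathbb R^{1+3}$ and $\Pi=\operatorname{diag}(0,1,1,1)$. For a $4\times4$ matrix $N$, let $N'$ denote its spatial $3\times3$ block.

We use the theorems of Brenier and Caffarelli in the following form (see [DF, §3]). Let $X,Y$ be bounded open convex sets, and let $\hat g$ lie between two positive constants on $X$. There is a convex $\phi$ on $X$, unique up to a constant, whose gradient pushes $\hat g/\int\hat g$ to the uniform probability measure on $Y$. Its gradient is locally Hölder continuous. If $\hat g$ is locally Hölder continuous, then $\phi\in C^2(X)$ and $\det\nabla^2\phi=|Y|\hat g/\int\hat g$.

**Lemma 3.** *Let $0<\alpha\le1$ and $0\le g\in C_c^\infty(\mathbb R^4)$ with $\int g\le\alpha^4$. There is $\Phi\in C^1(\mathcal C_2;\mathbb R^4)$ such that $|\Phi|\le\alpha$, the matrix $N=\nabla_{t,x}\Phi$ is symmetric positive definite, and $N'\le I$. Moreover, at each point,*

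$$\operatorname{tr}N'\ge\tfrac12\qquad\text{or}\qquad(1,v)\cdot N(1,v)\ge g\quad\text{for all }v\in\mathbb R^3.$$

*Proof.* Let $X=\mathcal C_4$ and let $Y\subset\mathbb R^4$ be the ball of radius $\alpha$ about $0$. The convex $\alpha$-Lipschitz functions on $\overline X$ that vanish at $0$ form a compact convex set $\mathcal K\subset C(\overline X)$. For $\phi\in\mathcal K$ define, almost everywhere,

$$Z_\phi(t,y)=(t,\ y+\nabla_y\phi(t,y)),\qquad\hat g_\phi=g\circ Z_\phi+\alpha^4/|X|.$$

By convexity, $Z_\phi(t,\cdot)$ does not decrease distances. Hence $\int g\circ Z_\phi\le\int g$ and $\int\hat g_\phi\le2\alpha^4\le|Y|$.

Let $\mathcal T\phi\in\mathcal K$ be the Brenier potential of $\hat g_\phi$. If $\phi_j\to\phi$ uniformly, the gradients converge almost everywhere, so $\hat g_{\phi_j}\to\hat g_\phi$ in $L^1$. Every cluster point of $\mathcal T\phi_j$ is then a Brenier potential of $\hat g_\phi$. By uniqueness, $\mathcal T$ is continuous. Schauder's theorem gives a fixed point $\phi$.

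The gradient of $\phi$ is locally Hölder continuous, hence so is $\hat g_\phi$. Thus $\phi\in C^2(X)$, and $H=\nabla^2\phi$ satisfies $\det H\ge\hat g_\phi>g\circ Z_\phi$.

The map $Z=Z_\phi$ is injective and its derivative $I+\Pi H$ is invertible. Its image contains $\mathcal C_2$. Indeed, for $(t,x)\in\mathcal C_2$ the minimum of $\phi(t,y)+|y-x|^2/2$ over $|y-x|\le3/2$ is attained in the interior, because $\alpha\le1$.

Set $\Phi=\nabla\phi\circ Z^{-1}$. With $H$ evaluated at the corresponding point,

$$N=H(I+\Pi H)^{-1}=(H^{-1}+\Pi)^{-1}.$$

So $N$ is symmetric positive definite and $N^{1/2}\Pi N^{1/2}\le I$, which gives $N'\le I$. From $H^{-1}=(I-\Pi N)N^{-1}$ we get $\det N=\det H\,\det(I-N')$. If $\operatorname{tr}N'<1/2$, then $N'\le I-N'$, and the Schur complement formula gives

$$\min_v\,(1,v)\cdot N(1,v)=\frac{\det N}{\det N'}=\det H\,\frac{\det(I-N')}{\det N'}\ge g.\qquad\square$$

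**Lemma 4.** *Suppose (1.8) holds on $\mathcal C_3$ with integrable $\rho,p\ge0$. Assume that*

- *$\int_{\mathcal C_3}(\rho|u|^2+p+|F|)\le c_0$;*
- *$\int_{B_3}\rho(t)\,dx\le c_0$ on a set of times of positive measure;*
- *$|\Sigma|\le\Sigma_0(t)+\Sigma_1(t,x)$, where $\Sigma_0,\Sigma_1\ge0$ and $\int_{-3}^3\Sigma_0\le c_0$.*

*Then, for all $R>0$,*

$$\int_{\mathcal C_1\cap\{\rho>R\}}p\le C(c_0)\Big(R^{-1/3}+\int_{\mathcal C_3}\Sigma_1\Big).$$

*Proof.* Take $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. The function $y(t)=\int\zeta^2\rho\,dx$ satisfies $|y'|\le y+C\int_{B_3}\rho|u|^2$. Gronwall's lemma, in both time directions, gives $\int_{\mathcal C_2}\rho\le C$. Therefore

$$\mathbb A=\rho\,(1,u)\otimes(1,u)+p\Pi$$

is bounded in $L^1(\mathcal C_2)$. By (1.8), $\operatorname{div}_{t,x}\mathbb A=(0,\operatorname{div}\Sigma+F)$.

Let $S=\mathcal C_1\cap\{\rho>R\}$ and $P=\int_Sp\le c_0$. We may assume $P>0$ and $R\ge c_0$. Apply Lemma 3 with $\alpha^4=P/R$ and with $g$ a mollification of $p\mathbf 1_S/R$. Then

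$$\mathbb A:N=\rho\,(1,u)\cdot N(1,u)+p\operatorname{tr}N'\ge\min\{p/2,\ \rho g\}.$$

Take $\chi\in C_c^\infty(\mathcal C_2)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal C_1$. Testing with $\chi\Phi$ gives

$$\int\chi\,\mathbb A:N\le C\alpha\int_{\mathcal C_2}(|\mathbb A|+|\Sigma|+|F|)+\int\chi|\Sigma||N'|.$$

We have $|N'|\le\operatorname{tr}N'\le3$. For each $t$, integration by parts gives $\int\chi\operatorname{tr}N'\,dx\le C\alpha$. Use the latter bound against $\Sigma_0$ and the former against $\Sigma_1$. This yields

$$\int_S\min\{p/2,\ Rg\}\le C\alpha+C\int\Sigma_1.$$

Removing the mollification gives $P/2\le C(P/R)^{1/4}+C\int\Sigma_1$. Young's inequality finishes the proof. $\square$

**Proof of Theorem 2.** Put $h(t)=1+\|\Sigma(t)\|_{L^s(O)}$ on $(0,T)$ and $h=0$ elsewhere. Let $w$ be the uncentred maximal function of $h$, so $w\ge1$ on $(0,T)$. The weak $(1,1)$ inequality gives

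$$\int_0^Tw^l\,dt\le C\qquad(0<l<1).\tag{2.1}$$

By the Coifman–Rochberg inequality [CR], the mean of $w^{1/2}$ over any interval containing $t_0$ is at most $Cw(t_0)^{1/2}$.

*Claim.* Let $\beta>1$, let $U'\Subset U\subset(0,T)\times O$ be open, and suppose $\int_U\rho^\beta w^{-1/3}\le C$. Then, for all large $R$,

$$\int_{U'\cap\{\rho>R\}}p\,w^{-1/3}\le CR^{-\Theta(\beta)}.\tag{2.2}$$

Write $\Theta=\Theta(\beta)$ and define

$$G=\big(\rho^\beta w^{-1/3}+\rho|u|^2+p+|F|+|\Sigma|^sh^{1-s}\big)\mathbf 1_U,\qquad\text{so that }\int G\le C.$$

Fix $L\ge1$, let $S=U'\cap\{\rho>R,\ w\le L\}$, and put

$$\Lambda_0=R^{\Theta/(s-1)},\qquad\Lambda=L^{2/3}\Lambda_0,\qquad\rho_*=(L\Lambda_0)^{1/\beta},\qquad V=(\Lambda/\rho_*)^{1/2}.$$

We show that

$$\int_Sp\le C\Big[(\rho_*/R)^{1/3}+(L/\Lambda)^{s-1}\Big]=C\Big[L^{1/(3\beta)}+L^{(s-1)/3}\Big]R^{-\Theta}.\tag{2.3}$$

This is trivial if $\rho_*\ge R$. Otherwise $G>\Lambda$ on $S$.

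*Choice of cylinders.* For $z=(t_0,x_0)$ let $\mathcal C(z,r)=\{V|t-t_0|<r,\ |x-x_0|<r\}$. At each Lebesgue point $z\in S$ of $G$, let $r(z)$ be the largest radius for which the mean of $G$ over $\mathcal C(z,r)$ is at least $\Lambda$. Then $r^4\le CV/\Lambda$. Since $L^{-1/3}\le V^2\le\Lambda$,

$$r^4\le C\Lambda_0^{-1/2},\qquad(r/V)^4\le C\Lambda_0^{-1}.$$

So for $R$ large, independently of $L$, we have $5r\le1$ and $\mathcal C(z,15r)\subset U$. Vitali's lemma gives disjoint cylinders $\mathcal C(z_i,r_i)$ whose fivefold dilates cover $S$ up to a null set. They satisfy

$$\Lambda\sum_i|\mathcal C(z_i,r_i)|\le\int G\le C.\tag{2.4}$$

*Rescaling.* Map $\mathcal C(z_i,5r_i)$ onto $\mathcal C_1$. Because $\rho_*V^2=\Lambda$, the functions

$$\rho/\rho_*,\qquad u/V,\qquad p/\Lambda,\qquad\Sigma/\Lambda,\qquad5r_iF/\Lambda$$

solve (1.8) on $\mathcal C_3$. We check the three hypotheses of Lemma 4 with a uniform $c_0$.

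By maximality of $r_i$, the mean of $G$ over $\mathcal C(z_i,15r_i)$ is at most $\Lambda$. This gives the first hypothesis.

For at least three quarters of the times in this cylinder, $w\le CL$. For at least three quarters of them, the spatial mean of $\rho^\beta w^{-1/3}$ is at most $4\Lambda$. When both hold, the spatial mean of $\rho$ is at most $C(\Lambda L^{1/3})^{1/\beta}=C\rho_*$. This gives the second hypothesis.

For the third, split according to whether $|\Sigma|\le\Lambda h/L$:

$$\frac{|\Sigma|}\Lambda\le\frac hL+\Big(\frac L\Lambda\Big)^{s-1}\frac G\Lambda.$$

The time mean of $h/L$ is at most $1$, because $w\le L$ at $z_i$.

Lemma 4, at level $R/\rho_*$, now gives

$$\int_{\mathcal C(z_i,5r_i)\cap\{\rho>R\}}p\le C\Lambda|\mathcal C(z_i,r_i)|\Big[(\rho_*/R)^{1/3}+(L/\Lambda)^{s-1}\Big].$$

Summing and using (2.4) proves (2.3). Both powers of $L$ in (2.3) are smaller than $1/3$. Multiplying by $L^{-1/3}$ and summing over dyadic $L$ proves the Claim.

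*Iteration.* Summing (2.2) over dyadic $R$ bounds $\int_{U'}p\rho^{\theta'}w^{-1/3}$ for every $0<\theta'<\Theta(\beta)$. Since $p\ge a\rho^\gamma$, the hypothesis of the Claim then holds on $U'$ with exponent $\gamma+\theta'$.

That hypothesis holds initially with $\beta=\gamma$. Since $\Theta'<1$, for $\gamma\le\beta\le\gamma+\theta$ we have

$$\gamma+\Theta(\beta)-\beta\ge\Theta(\gamma+\theta)-\theta>0.$$

Finitely many steps on nested sets therefore reach $\beta=\gamma+\theta$. One more step gives $\int_JYw^{-1/3}\le C$, where $Y(t)=\int_{O'}p\rho^\theta$. Finally,

$$\int_JY^c\le\Big(\int_JYw^{-1/3}\Big)^c\Big(\int_Jw^{\frac c{3(1-c)}}\Big)^{1-c},$$

and (2.1) applies when $c<3/4$. If $\Sigma\in L^s_{t,x}$, the same proof works with $h=w=1$ and gives $c=1$. $\square$

## 3. Uniform bounds and first limits

For later use we prove a slightly more general form of Theorem 1(a). Let $\Gamma=\max\{6,\gamma\}$. A *$\kappa$-solution* is a dissipative weak solution with pressure $\pi=a\rho^\gamma+\kappa\rho^\Gamma$ and with $\kappa\rho^\Gamma/(\Gamma-1)$ added to the energy density.

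**Proposition 5.** *The conclusion of Theorem 1(a) holds for a sequence of $\kappa_n$-solutions with $0\le\kappa_n\to0$, whose viscosities $\mu_n^S,\mu_n^B$ satisfy (1.7) uniformly and converge locally uniformly to $\mu^S,\mu^B$. Here $E_{0,n}$ includes the added term.*

The proof occupies Sections 3 and 4. We pass to subsequences without comment and write $m_n=\rho_nu_n$.

### 3.1 Energy bounds

By (1.6) and Gronwall's lemma, $E_n$ is bounded in $L^\infty(0,T)$ and $\mathcal D_n$ in $L^1(Q)$. Thus $\eta_n$ is bounded in $L^\infty L^2\cap L^2L^6$, hence in $L^{2/\vartheta}L^{6/(3-2\vartheta)}$ for $0\le\vartheta\le1$. Pointwise,

$$|\mathbb Du_n|\le C(1+\eta_n)^{\omega_-/2}\mathcal D_n^{1/2},\qquad|\mathbb S_n|\le C(1+\eta_n)^{\omega_+/2}\mathcal D_n^{1/2},\qquad|\tau_n|\le C\eta_n^{1/2}\mathcal D_n^{1/2}.\tag{3.1}$$

After extension by zero, $\nabla u_n$ is a Calderón–Zygmund transform of $\mathbb Du_n$ (Korn's inequality). So $u_n$ is bounded in $L^{r_1}W_0^{1,r_2}$, where

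$$\frac1{r_1}=\frac12+\frac{\vartheta\omega_-}4,\qquad\frac1{r_2}=\frac12+\frac{(3-2\vartheta)\omega_-}{12}.\tag{3.2}$$

With $\vartheta=3/5$ we get uniform bounds for

$$\eta_n\in L^{10/3}(Q),\qquad\tau_n\in L^{20/13}(Q),\qquad\nabla u_n\in L^r(Q),\qquad\mathbb S_n\in L^{s_0}(Q),$$

where $r=20/(10+3\omega_-)$ and $s_0=20/(10+3\omega_+)$. Our hypotheses imply

$$\frac1r+\frac3{10}<1,\qquad s_0>1,\qquad\gamma s_0>r'.\tag{3.3}$$

For $\omega\ge0$, the last inequality is $\gamma>1+3\omega/10$. For $\omega<0$ it is $\gamma>10/(10-3\omega_-)$, and this number is at most $1+\omega_-/2$.

We may assume $u_n\rightharpoonup u$ in the spaces (3.2). By the equations and the Arzelà–Ascoli theorem, $\rho_n\to\rho$ in $C_w([0,T];L^\gamma)$ and $m_n\to m$ in $C_w([0,T];L^{2\gamma/(\gamma+1)})$.

### 3.2 The polymer variables

We use the following consequence of Egorov's theorem.

**(E)** If vector-valued functions satisfy $c_n\to c$ almost everywhere and $v_n\rightharpoonup v$ in $L^1(Q)$, and if $c_n\cdot v_n$ is uniformly integrable, then $c_n\cdot v_n\rightharpoonup c\cdot v$ in $L^1(Q)$.

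The next lemma is essentially contained in [BS, FLS]. It uses only (1.3), (1.4) and the bounds of §3.1.

**Lemma 6.** *We have $\psi_n\to\psi$ in $L^1(Q\times D)$ and in $C_w([0,T];L^1)$. Also $\eta_n\to\eta=\int_D\psi\,dq$ almost everywhere, $\mathbb T_n\to\mathbb T$ in $L^{3/2}(Q)$, and $\mathbb S_n\rightharpoonup\mathbb S$ in $L^{s_0}(Q)$. Here $\mathbb S,\mathbb T$ are the stresses of $(u,\psi)$. The limit solves (1.3) and (1.4), and $\int_0^t\!\int\mathcal D\le\liminf\int_0^t\!\int\mathcal D_n$.*

*Proof.* The entropy bound makes $\psi_n(t)$ uniformly integrable, uniformly in $n$ and $t$. Let $D'\Subset D$ be a product of balls. Then $\psi_n$ is bounded in $L^2(0,T;W^{1,1}(\Omega\times D'))$. By (3.3), the fluxes in (1.3) are bounded in $L^{1+}(0,T;L^1)$. The Aubin–Lions–Simon lemma [Si] and the Arzelà–Ascoli theorem give both convergences on $D'$. Uniform integrability extends them to $D$.

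By interpolation, $\int_D|\psi_n-\psi|\,dq\to0$ in $L^l(Q)$ for $l<10/3$. By (3.3), the terms $u_n\psi_n$, $(\nabla u_n)q_i\psi_n$ and $\eta_nu_n$ therefore pass to the limit. So do the diffusion terms, because $\sqrt{\psi_n}$ converges strongly and $\sqrt M\,\nabla_{x,q}\sqrt{\tilde\psi_n}$ weakly in $L^2$.

Insert a cutoff $\zeta\in C_c^\infty(D)$ into the integral defining $\tau_n$. The part containing $\zeta$ converges in $L^1(Q)$ after an integration by parts in $q$. The rest has $L^1$ norm at most

$$C\Big(\int_{Q\times D}(1-\zeta)^2\psi_n\Big)^{1/2},$$

which is uniformly small as $\zeta\uparrow1$. Thus $\tau_n\to\tau$ in $L^1$, and $\mathbb T_n\to\mathbb T$ in $L^{3/2}$ by interpolation.

Finally, (E) identifies the weak limits of $\mathbb S_n$, of $\sqrt{\mu_n^S(\eta_n)}\,\mathbb Du_n$ and of $\sqrt{\mu_n^B(\eta_n)}\operatorname{div}u_n$. Weak lower semicontinuity of $L^2$ norms gives the last assertion. $\square$

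### 3.3 Density and momentum

**Lemma 7.** *Let $\beta_0=3/2+\omega_-$. There is $\theta>0$ such that $\beta:=\gamma+\theta>\beta_0$ and*

$$\sup_n\int_J\Big(\int_{O'}\pi_n\rho_n^\theta\,dx\Big)^c\,dt<\infty\qquad(0<c<3/4,\quad J\times O'\Subset Q).\tag{3.4}$$

*Proof.* We first show that

$$\eta_n\text{ is bounded in }L^1(0,T;L^l_{\rm loc}(\Omega))\quad\text{if }3\le l<\infty,\ \ 1/l>\omega_-/4.\tag{3.5}$$

By (3.2) with $\vartheta=0$ and the $L^2L^6$ bound, $\eta_nu_n$ is bounded in $L^1L^{l_0}$, where $1/l_0=1/3+\omega_-/4$. For $\zeta\in C_c^\infty(\Omega)$,

$$(\partial_t-\varepsilon\Delta)(\zeta\eta_n)=-\operatorname{div}(\zeta\eta_nu_n+2\varepsilon\eta_n\nabla\zeta)+\eta_nu_n\cdot\nabla\zeta+\varepsilon\eta_n\Delta\zeta .$$

The norm of $\nabla e^{t\varepsilon\Delta}:L^{l_0}\to L^l$ is $O(t^{-\frac12-\frac32(1/l_0-1/l)})$, which is integrable at $0$. The initial datum contributes $O(t^{-3/4})$. Duhamel's formula gives (3.5).

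We apply Theorem 2 on sets $O\Subset\Omega$ with

$$p=\pi_n+k\eta_n+\delta\eta_n^2,\qquad\Sigma=\mathbb S_n+\tau_n,\qquad F=\rho_nf.$$

If $\gamma\ge\beta_0$, take $s$ near $1$ and $\theta$ small. This covers $\omega\ge5/3$. Otherwise, by continuity, it suffices to find an admissible $s$ with $\gamma>\beta_0-\Theta(\beta_0)$.

If $1<\omega<5/3$, we can take $s=4/3$. Then $\beta_0-\Theta(\beta_0)=13/10<\gamma$.

If $\omega\le1$, then $|\Sigma|\le C(1+\eta_n)^{1/2}\mathcal D_n^{1/2}$. A local bound on $\eta_n$ in $L^1L^l$ therefore allows $s-1=(l-1)/(l+1)$. There are two cases.

- If $\omega_-\le1$, then (3.5) lets $s-1$ approach $(4-\omega_-)/(4+\omega_-)$. Here $\beta_0(4-\omega_-)/(4+\omega_-)\ge3/2$, since this is equivalent to $\omega_-\ge\omega_-^2$.
- If $\omega_->1$, use the $L^2L^6$ bound. It gives $\beta_0(s-1)\ge\frac52\cdot\frac57>\frac32$.

In both cases $\Theta(\beta_0)$ can be made larger than any number below $3/11$. This suffices, because $\beta_0-3/11=27/22+\omega_-<\gamma$. $\square$

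Take $c=1/2$ in (3.4). The $L^\infty L^1$ bound on $\pi_n$ and the Cauchy–Schwarz inequality then bound $\pi_n\rho_n^{\theta/2}$ in $L^1_{\rm loc}(Q)$. Hence

$$\pi_n\text{ is bounded in }L^{1+}_{\rm loc}(Q),\qquad\kappa_n\rho_n^\Gamma\to0\text{ in }L^1_{\rm loc}(Q).\tag{3.6}$$

The first assertion uses $\pi_n\le C(1+\rho_n)^\Gamma$. For the second, splitting at $\rho_n=R$ bounds the local integral by $C\kappa_nR^\Gamma+CR^{-\theta/2}$.

Both $\rho_n$ and $m_n$ are products of $\sqrt{\rho_n}$ with a function bounded in $L^\infty L^2$. By (3.4), they are bounded locally in $Q$ in $L^{l_1}L^{l_2}$, for any $l_1<3\beta/2$ and $1/l_2=1/2+1/(2\beta)$.

From now on, fix $r_1,r_2$ by taking $\vartheta=27/34$ in (3.2). Then

$$\frac2{3\beta_0}+\frac1{r_1}\le1,\qquad\frac12+\frac1{2\beta_0}+\frac1{r_2}-\frac13\le1.$$

Indeed, both left sides are convex in $\omega_-$. Their values are $17/18$ and $1$ at $\omega_-=0$, and both equal $1$ at $\omega_-=4/3$. Since $\beta>\beta_0$, we can choose $l_1$ so that

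$$\frac1{l_1}+\frac1{r_1}<1,\qquad\frac1{l_2}+\frac1{r_2}-\frac13<1.\tag{3.7}$$

**Lemma 8.** *Let the exponents satisfy (3.7), with $1<r_2<3$. Let $v_n$ be bounded in $L^{l_1}L^{l_2}(\Omega)$, with $v_n(t)\to v(t)$ in distributions for almost every $t$. If $w_n\rightharpoonup w$ in $L^{r_1}W^{1,r_2}(\Omega)$, then $\int_Qv_nw_n\to\int_Qvw$.*

*Proof.* The space $L^{l_2}$ embeds compactly in $Y=W^{1,r_2}(\Omega)^*$. So, for each $L$ and almost every $t$,

$$\mathbf 1_{\{\|v_n(t)\|_{l_2}\le L\}}\,\|v_n(t)-v(t)\|_Y\to0.$$

By Chebyshev's inequality, $\|v_n-v\|_Y\to0$ in measure. Since $l_1>r_1'$, we get $v_n\to v$ in $L^{r_1'}(0,T;Y)$. $\square$

Apply Lemma 8 to $\zeta\rho_n$ and $\zeta m_n$ with $\zeta\in C_c^\infty(Q)$. We obtain $m=\rho u$ and $m_n\otimes u_n\rightharpoonup\rho u\otimes u$. By (3.7), the latter sequence is bounded in $L^{1+}_{\rm loc}(Q)$. Thus (1.1) holds, and (1.2) holds in distributions with the weak limit of $\pi_n$ as the pressure.

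## 4. Strong convergence of the density

Let $\langle\cdot\rangle$ denote integration against the Young measure of $(\rho_n,\operatorname{div}u_n)$, in variables $(\xi,d)$. Write $p(\xi)=a\xi^\gamma$. Then $\langle\xi\rangle=\rho$ and $\langle d\rangle=\operatorname{div}u$. By (3.6), $\pi_n\rightharpoonup\langle p\rangle$ locally.

Let $\mathcal B$ be the set of smooth $b$ on $[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported. Extend $\rho_n,u_n$ by zero outside $\Omega$, and by $\rho_{0,n}$ and $0$ for $-1<t<0$. For $b\in\mathcal B$, equation (1.5) then holds on $(-1,T)\times\mathbb R^3$. Across $\partial\Omega$ this follows from Hardy's inequality for $u_n$. Across $t=0$ it follows because $\rho_n(t)\to\rho_{0,n}$ in $L^\gamma$ as $t\downarrow0$ outside a null set. That convergence is a consequence of (1.6) and the weak lower semicontinuity of each term of the energy.

### 4.1 The effective viscous flux

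Let $\mathcal A=\nabla\Delta^{-1}$ and $\mathcal R=\nabla^2\Delta^{-1}$ on $\mathbb R^3$. On vector fields, $\mathcal R$ means $\nabla\Delta^{-1}\operatorname{div}$. We use the following form of the div–curl lemma [FNP, Lemma 3.4].

**(DC)** If $v_n\rightharpoonup v$ in $L^l(\mathbb R^3)$ and $w_n\rightharpoonup w$ in $L^{\tilde l}(\mathbb R^3)$, with $1/l+1/\tilde l<1$, then $v_n\mathcal R_{ij}w_n-w_n\mathcal R_{ij}v_n\to v\mathcal R_{ij}w-w\mathcal R_{ij}v$ in distributions.

Fix $b\in\mathcal B$. Put $b_n=b(\rho_n)$ and $\bar b=\langle b\rangle$, and write (1.5) as

$$\partial_tb_n+\operatorname{div}(b_nu_n)=g_n.$$

The sources $g_n$ converge weakly in $L^{r_1}L^{r_2}$ to some $\bar g$. Also $b_n\to\bar b$ in $C_w([0,T];L^l)$ for all finite $l>1$, so $\mathcal Ab_n\to\mathcal A\bar b$ uniformly on $Q$. By Lemma 8, $\partial_t\bar b+\operatorname{div}(\bar bu)=\bar g$.

Set $\mathbb P_n=\pi_nI-\mathbb S_n-\mathbb T_n$ and take $\zeta\in C_c^\infty(Q)$. The field $\zeta\mathcal Ab_n$ has its gradient in every $L^l$, $l<\infty$, and its time derivative in $L^{r_1}L^{3r_2/(3-r_2)}$. By (3.6) and (3.7), it is an admissible test function for the momentum equation. We get

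$$\begin{aligned}-\int_Q\zeta\,\mathbb P_n:\mathcal Rb_n={}&\int_Q\big(\partial_t\zeta\,m_n+(m_n\otimes u_n+\mathbb P_n)\nabla\zeta+\zeta\rho_nf\big)\cdot\mathcal Ab_n\\&+\int_Q\zeta m_n\cdot\mathcal Ag_n+\int_Qu_n\cdot\big((\mathcal Rb_n)\zeta m_n-b_n\mathcal R(\zeta m_n)\big).\end{aligned}\tag{4.1}$$

The limit equations give the same identity for the weak limits. Each integral on the right of (4.1) converges to its counterpart.

- The first converges because $\mathcal Ab_n$ converges uniformly.
- The second converges by Lemma 8 with $w_n=\mathcal Ag_n$.
- In the third, the bracket converges in distributions for almost every $t$, by (DC). It is bounded in $L^{l_1}L^l$ for every $l<l_2$, so Lemma 8 applies again.

Consequently, with $\mathbb Z_n=\mathcal R(b_n-\bar b)$, we have $\int\zeta\,\mathbb P_n:\mathbb Z_n\to0$. Since $\mathbb T_n$ converges strongly,

$$\lim\int_Q\zeta\pi_n(b_n-\bar b)=\lim\int_Q\zeta\,\mathbb S_n:\mathbb Z_n.\tag{4.2}$$

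We evaluate the right side without differentiating the viscosity. The matrix $\mathbb Z_n$ is symmetric, with trace $b_n-\bar b$ and divergence $\nabla(b_n-\bar b)$. Hence

$$e_n:=\nabla u_n:\mathbb Z_n-(b_n-\bar b)\operatorname{div}u_n=\operatorname{div}\big(\mathbb Z_nu_n-(b_n-\bar b)u_n\big).$$

By Lemma 8, $e_n\to0$ in distributions. It is bounded in $L^{1+}(Q)$, so $e_n\rightharpoonup0$ in $L^1$. Now

$$\mathbb S_n:\mathbb Z_n=\mu_n^S(\eta_n)\,e_n+\big(\tfrac23\mu_n^S+\mu_n^B\big)(\eta_n)\,(b_n-\bar b)\operatorname{div}u_n,$$

and the left side is bounded in $L^{1+}(Q)$. By (E) and (4.2), almost everywhere in $Q$,

$$\langle pb\rangle-\langle p\rangle\langle b\rangle=\big(\tfrac23\mu^S+\mu^B\big)(\eta)\,\big(\langle bd\rangle-\langle b\rangle\operatorname{div}u\big).$$

In particular,

$$\langle bd\rangle\ge\langle b\rangle\operatorname{div}u\qquad\text{for nondecreasing }b\in\mathcal B.\tag{4.3}$$

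### 4.2 A bound on oscillations

The commutator of $\mathcal R$ with $\zeta(t,\cdot)$ has kernel $O(|x-y|^{-2})$, so it is compact on $L^{s_0'}(\Omega)$. We can therefore rewrite (4.2) as

$$\int_Q\big\langle(p-\langle p\rangle)\zeta b\big\rangle=\lim\int_Q\mathbb S_n:\mathcal R\big(\zeta(b_n-\bar b)\big).$$

Adding a constant to $b$ changes neither side. Let $B=\sum_j\zeta_j(t,x)b_j(\xi)$ be a finite sum with $\zeta_j\in C_c^\infty(Q)$ and $b_j\in C_c^\infty([0,\infty))$. By linearity and the $L^{s_0}$ bound on $\mathbb S_n$,

$$\Big|\int_Q\big\langle(p-\langle p\rangle)B\big\rangle\Big|\le C\limsup\big\|B(\cdot,\rho_n)-\langle B\rangle\big\|_{L^{s_0'}(Q)}\le C\Big(\int_Q\langle|B|^{s_0'}\rangle\Big)^{1/s_0'}.$$

These sums are uniformly dense in $C_c(Q\times[0,\infty))$. By duality, $\int_Q\langle|p-\langle p\rangle|^{s_0}\rangle<\infty$.

Since $a|\xi-\xi'|^\gamma\le|p(\xi)-p(\xi')|$, Jensen's inequality gives $\int_Q\langle|\xi-\rho|^{\gamma s_0}\rangle<\infty$. By (3.3),

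$$W:=\langle|\xi-\rho|^{r'}\rangle^{1/r'}\in L^{r'}(Q).\tag{4.4}$$

### 4.3 Renormalisation of the limit

We use the DiPerna–Lions lemma [DL]. Suppose $\partial_tv+\operatorname{div}(vu)=G$, where $u\in L^lW^{1,l}$, $v\in L^{l'}_{t,x}$ and $G\in L^1$. Then, for $b\in\mathcal B$, equation (1.5) holds for $v$ with the additional source $b'(v)G$.

Choose a concave nondecreasing $T_1\in\mathcal B$ with $T_1(\xi)=\xi$ on $[0,1]$. Set $T_j(\xi)=jT_1(\xi/j)$ and $v_j=\langle T_j\rangle$. On $(-1,T)\times\mathbb R^3$,

$$\partial_tv_j+\operatorname{div}(v_ju)=G_j:=\big\langle(T_j-\xi T_j')\,d\big\rangle,\qquad|G_j|\le\langle\xi^{r'}\mathbf 1_{\xi\ge j}\rangle^{1/r'}\langle|d|^r\rangle^{1/r}.$$

By (4.4), $G_j\to0$ almost everywhere.

Let $b\in\mathcal B$ with $b'=0$ on $[L,\infty)$, and let $j\ge2L$. Where $v_j\le L$, the event $\{\xi<2L\}$ has probability at least $1/2$. There $\rho\le2L+2W$, and so $\langle\xi^{r'}\rangle^{1/r'}\le2L+3W$. Thus

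$$|b'(v_j)G_j|\le C(L+W)\langle|d|^r\rangle^{1/r}\in L^1(Q).$$

By dominated convergence, $b'(v_j)G_j\to0$ in $L^1$. Since $v_j\to\rho$ almost everywhere, $(\rho,u)$ satisfies (1.5) on $(-1,T)\times\mathbb R^3$ for all $b\in\mathcal B$.

### 4.4 End of the proof of Proposition 5

Take $\chi_j\in C_c^\infty((0,\infty))$ with $0\le\chi_j\uparrow1$. Define

$$H_j(\xi)=\int_0^\xi\chi_j,\qquad L_j''(\xi)=\chi_j(\xi)/\xi,\qquad L_j(0)=L_j'(0)=0.$$

Then $\xi L_j'-L_j=H_j$, and $L_j$ is the sum of a linear function and an element of $\mathcal B$. Integrate the equations for $L_j(\rho_n)$ and $L_j(\rho)$ in space, subtract, and let $n\to\infty$. The initial terms cancel. Using (4.3), for almost every $t$,

$$0\le\int_\Omega\big(\langle L_j\rangle-L_j(\rho)\big)(t)=\int_0^t\!\!\int_\Omega\big(H_j(\rho)\operatorname{div}u-\langle H_jd\rangle\big)\le\int_Q|H_j(\rho)-\langle H_j\rangle|\,|\operatorname{div}u|.$$

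The last integrand tends to zero pointwise and is bounded by $W|\operatorname{div}u|\in L^1$. So the right side tends to zero.

On the other hand, $\langle L_j\rangle-L_j(\rho)$ is nondecreasing in $j$, because $L_{j+1}-L_j$ is convex. It therefore vanishes for every $j$. Where $\rho>0$, some $L_j$ is strictly convex near $\rho$, so $\xi=\rho$ almost surely. Where $\rho=0$ this is automatic.

Hence $\rho_n\to\rho$ in $L^1(Q)$ and $\langle p\rangle=a\rho^\gamma$. We can now pass to the limit in (1.5) for every $b$ allowed there.

The functions $\rho_n,m_n,\eta_n,\psi_n$ converge weakly at each time, and the energy is convex in them. Together with Lemma 6 this gives (1.6). All fluxes in (1.2) are then integrable on $Q$. Since $m$ is weakly continuous and $m(0)=\rho_0u_0$, the momentum equation holds with its initial datum. This proves Proposition 5 and Theorem 1(a). $\square$

## 5. Existence

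**Proposition 9.** *Let $\kappa>0$ and let the viscosities satisfy (1.7) with $\omega=0$. Let $\rho_0$ lie between two positive constants, $u_0\in C_c^\infty(\Omega)^3$ and $0\le\tilde\psi_0\in L^\infty$. Then a $\kappa$-solution exists.*

*Proof.* For $\sigma>0$, add $\sigma\Delta\rho$ to the right side of (1.1), with the Neumann condition. Add $\sigma\Delta(\rho u)$ to the right side of (1.2), and use the pressure $\pi$.

**Step 1. The linear equations.** Choose increasing finite-dimensional spaces $X_j\subset C_c^\infty(\Omega)^3$ that contain $u_0$ and whose union is $C^2$-dense in $C_c^\infty(\Omega)^3$. Fix $u\in C([0,T];X_j)$.

The weak form of (1.3) is a linear parabolic problem for $\tilde\psi$ in the $M$-weighted spaces $H^1_M(\Omega\times D)\subset L^2_M(\Omega\times D)$. The drifts $u$ and $(\nabla u)q_i$ are bounded, so its bilinear form is bounded and satisfies Gårding's inequality. J.-L. Lions' theorem gives a unique solution in $C([0,T];L^2_M)\cap L^2(0,T;H^1_M)$. It depends continuously on $u$, by the energy estimate for differences. Testing with its negative part shows that it is nonnegative. Test functions independent of $q$ give (1.4).

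In the same way we obtain $\rho\in C([0,T];L^2)\cap L^2H^1$. The weak maximum principle gives

$$(\inf\rho_0)\,e^{-\int_0^t\|\operatorname{div}u\|_\infty}\le\rho\le(\sup\rho_0)\,e^{\int_0^t\|\operatorname{div}u\|_\infty}.\tag{5.1}$$

**Step 2. Galerkin solutions.** We seek $u$ such that $u(0)=u_0$ and, for all $w\in X_j$,

$$\frac d{dt}\int\rho u\cdot w=\int\Big[(\rho u\otimes u+\pi I-\mathbb S-\mathbb T):\nabla w+\sigma\rho u\cdot\Delta w+\rho f\cdot w\Big].\tag{5.2}$$

Given a trial velocity within distance $1$ of $u_0$ in $C([0,T_*];X_j)$, compute $\rho$, $\psi$ and the right side of (5.2). Then solve for the velocity on the left. The mass matrix of $\rho$ is uniformly positive definite by (5.1), and it is Lipschitz in time. The right side is bounded in $L^2(0,T_*)$. The resulting map is therefore continuous, with image bounded in $H^1(0,T_*;X_j)$. For small $T_*$, Schauder's theorem gives a fixed point.

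Test (1.3) with $k\log(\tilde\psi+\epsilon')$ and let $\epsilon'\downarrow0$. The diffusion terms converge monotonically, and the drift terms converge to $\int(\tau:\nabla u-k\eta\operatorname{div}u)$. Testing (1.4) with $2\delta\eta$ gives the drift term $-\delta\int\eta^2\operatorname{div}u$. These add up to $\int\mathbb T:\nabla u$.

Let $P(\xi)=a\xi^\gamma/(\gamma-1)+\kappa\xi^\Gamma/(\Gamma-1)$. Test the density equation with $P'(\rho)-|u|^2/2$ and (5.2) with $u$. Adding everything gives

$$E(t)+\int_0^t\!\!\int_\Omega\big(\mathcal D+\sigma\rho|\nabla u|^2+\sigma P''(\rho)|\nabla\rho|^2\big)\le E_0+\int_0^t\!\!\int_\Omega\rho f\cdot u.\tag{5.3}$$

This bounds $u$ in $L^2(X_j)$. By (5.1), $\rho$ stays between positive constants. Then (5.3) bounds $u$ in $C(X_j)$, and $\tilde\psi$ stays bounded in $L^2_M$. So the solution continues to time $T$.

Testing the density equation with $\rho$ and with $1+\log\rho$ gives

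$$\sigma\int_Q|\nabla\rho|^2\le C,\qquad\int_\Omega\rho\log\rho\,(t)\le\int_\Omega\rho_0\log\rho_0-\int_0^t\!\!\int_\Omega\rho\operatorname{div}u,\tag{5.4}$$

where $C$ is independent of $j$ and $\sigma$. By (5.3), the following bounds are also independent of $j$ and $\sigma$:

$$u\in L^2H^1_0,\qquad\rho\in L^\infty L^\Gamma,\qquad m\in L^\infty L^{12/7}\cap L^2L^3,\qquad m\otimes u\in L^2L^{4/3}.\tag{5.5}$$

**Step 3. The limit $j\to\infty$.** For fixed $\sigma$, (5.3) bounds $\rho^{\Gamma/2}$ in $L^\infty L^2\cap L^2H^1$, hence $\rho$ in $L^{5\Gamma/3}(Q)$. By (5.4) and the Aubin–Lions lemma, the densities converge strongly in $L^\Gamma(Q)$. By (5.2), the momenta converge in $C_w([0,T];L^{12/7})$.

Lemma 8, with $r_1=r_2=2$, identifies the convective term. Lemma 6 handles $\psi$, $\eta$, $\mathbb S$ and $\mathbb T$. We obtain a weak solution of the $\sigma$-regularised system. It satisfies (1.6), (5.4), (5.5) and $\rho\in L^{5\Gamma/3}(Q)$.

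**Step 4. The limit $\sigma_n\to0$.** Lemmas 6 and 8 apply again. By (5.4) and (5.5), $\sigma_n\nabla\rho_n\to0$ in $L^2(Q)$, and

$$\sigma_n\nabla m_n=\sigma_n(\rho_n\nabla u_n+u_n\otimes\nabla\rho_n)\to0\quad\text{in }L^1L^{3/2}.$$

Only the pressure remains to be identified. Identity (4.1) holds with

$$b_n=\rho_n,\qquad g_n=\sigma_n\operatorname{div}(\mathbf 1_\Omega\nabla\rho_n),\qquad\mathbb P_n=\pi_nI-\mathbb S_n-\mathbb T_n-\sigma_n\nabla m_n.$$

The test function is admissible by (5.5) and because $\rho_n\in L^{5\Gamma/3}$. The terms behave as follows.

- $\mathcal Rb_n$ is bounded in $L^\infty L^6$, and $\mathcal Ab_n$ converges uniformly.
- $\mathcal Ag_n\to0$ in $L^2(Q)$, while $m_n$ is bounded in $L^2(Q)$.
- The last bracket in (4.1) is bounded in $L^\infty L^{4/3}$. Since $1/6+7/12<1$, both (DC) and Lemma 8 apply to it.

So (4.1) first bounds $\int\zeta\pi_n\rho_n$, which bounds $\rho_n$ in $L^{\Gamma+1}_{\rm loc}(Q)$. The limit momentum equation can then also be tested with $\zeta\mathcal A\rho$. The computation of §4.1 gives

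$$\lim\int_Q\zeta\pi_n(\rho_n-\rho)=\int_Q\zeta\,\big(\tfrac23\mu^S+\mu^B\big)(\eta)\,\big(\langle\xi d\rangle-\rho\operatorname{div}u\big).$$

For $\zeta\ge0$ the left side is nonnegative, because $\pi$ is an increasing function of the density. Thus $\langle\xi d\rangle\ge\rho\operatorname{div}u$.

Since $\rho\in L^2(Q)$ and $u\in L^2H^1_0$, the DiPerna–Lions lemma shows that $\rho$ is renormalised. By approximation of $\xi\log\xi$, it satisfies the second relation in (5.4) with equality. Comparison gives

$$\int_\Omega\big(\langle\xi\log\xi\rangle-\rho\log\rho\big)(t)\le0\quad\text{for almost every }t.$$

By strict convexity, $\rho_n\to\rho$ in $L^1(Q)$, which identifies the pressure. The energy inequality and the initial conditions follow as in §4.4. $\square$

**Proof of Theorem 1(b).** Set $\mu_n^S(z)=\mu^S(\min\{z,n\})$ and $\mu_n^B(z)=\mu^B(\min\{z,n\})$. These satisfy (1.7) uniformly in $n$. For each fixed $n$ they also satisfy it with $\omega=0$.

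Put

$$\rho_{0,n}=\min\{\rho_0,n\}+\tfrac1n,\qquad\psi_{0,n}=M\min\{\tilde\psi_0,n\}.$$

Choose $u_{0,n}\in C_c^\infty(\Omega)^3$ with $\|\sqrt{\rho_{0,n}}\,u_{0,n}-\sqrt{\rho_0}\,u_0\|_2\le1/n$. Choose $\kappa_n\downarrow0$ with $\kappa_n\int\rho_{0,n}^\Gamma\to0$. Then the initial densities, momenta and distribution functions converge in $L^1$, and $E_{0,n}\to E_0$.

Proposition 9 gives $\kappa_n$-solutions with these data. By Proposition 5, a subsequence converges to a dissipative weak solution with data $(\rho_0,u_0,\psi_0)$. $\square$
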